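# The optimal light cone of long-range interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubiliani, Shang and Kuwahara found the optimal light-cone exponent for lattice bosons with density interactions of order $p\ge4$ and decay exponent $2d<\alpha\le 2d+1$. We determine it for every dimension $d$, every $\alpha>2d$ and every integer $p\ge3$. We also determine it for $p=2$ when the hopping decays sufficiently fast. For the standard Bose–Hubbard model, our bound reduces the light cone from $t^d$ to $t^{(d+1)/2+o(1)}$.

## 1. Results

### Setting

Let $\Lambda\subset\mathbb Z^d$ be finite, with at most two bosonic modes per site. Indices $i,j,k,l$ label modes, and $|i-j|$ is the sup-distance between their sites. We write $\langle x\rangle=1+|x|$, $B(x,r)$ for closed balls, and $X[r]$ for the $r$-neighbourhood of $X$.

Fix an integer $p\ge2$ and exponents $\alpha'\ge\alpha>2d$, and put $\chi=\alpha-2d$. Consider
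$$H(s)=h[J(s)]+V(s),\qquad h[J]=\sum_{i,j}J_{ij}b_i^\dagger b_j,\qquad V(s)=\sum_{i,j}\sum_{(a,c)}U^{ac}_{ij}(s)\,n_i^an_j^c .$$
Here $(a,c)$ runs over the pairs of nonnegative integers with $a+c\le p$, and over $(p/2,p/2)$. The coefficients are continuous in time, $J$ is Hermitian, $U$ is real, and
$$|J_{ij}|\le\langle i-j\rangle^{-\alpha'},\qquad |U^{ac}_{ij}|\le\langle i-j\rangle^{-\alpha}.$$
Other constants in these bounds are handled by rescaling time. The class studied in [1] is $\alpha'=\alpha$. Let $A(t)$ denote the Heisenberg evolution of $A$ from time $0$ to time $t$.

We call $\beta$ an **upper exponent** if for each $\eta>0$ there are $\xi,\nu>0$ with the following property. Let $t\ge1$, and let $A$ be bounded, supported on $X$, and change the particle number by at most $q_0$. Then there is $\tilde A$ supported on $X[t^{\beta+\eta}]$, with $\|\tilde A\|\le\|A\|$, such that
$$\|\rho\,(A(t)-\tilde A)\|_1\le C|X|\,\|A\|\,t^{-\nu}\quad\text{for all states with }\sup_j\operatorname{Tr}\rho\, n_j^\xi\le\lambda. \tag{1}$$
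The constant depends only on $d,p,\alpha,\alpha',\eta,\lambda,q_0$. This covers the controlled-density states of [1].

We say that $\beta$ is **attained** if, for each $\eta>0$ and all large $t$, there are a Hamiltonian in the class, a number-conserving single-site observable $A$ of norm one, and states $\rho_\pm$ such that:

- $\operatorname{Tr}\rho_\pm n_j^m\le(Cm)^m$ for all $j$ and all $m\ge1$;
- $\rho_+$ and $\rho_-$ agree within distance $t^{\beta-\eta}$ of $A$;
- $\operatorname{Tr}(\rho_+-\rho_-)A(t)\ge1$.

This rules out every smaller upper exponent. An attained upper exponent is **optimal**.

### Previous results

Rubiliani, Shang and Kuwahara [1] proved the upper exponent
$$\beta_{\rm up}=1+\max\{d+1,\,pd-\alpha+1\}\max\{1,1/\chi\},$$
with a higher power of $|X|$ in (1). Their protocols use nearest-neighbour hopping. They attain $\max\{1,1/\chi\}$ for $p=2$. For $p\ge3$ they attain the largest of $d$ and the applicable entries $\beta_1,\beta_2,\beta_3$ in the table below. Their bounds match only for $p\ge4$ and $\chi\le1$, and they pose the remaining range as an open problem.

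For finite-range density interactions of arbitrary strength, the optimal exponent is $d$, by Kuwahara, Vu and Saito [2]. Elgart and Lemm [3] gave a second proof of that upper bound. For spins, the optimal exponent is $\max\{1,1/\chi\}$ [4–6].

### New results

**Theorem 1.** For $p\ge3$, $d\ge1$ and $\alpha'\ge\alpha>2d$, the optimal exponent is the largest applicable entry of this table.

| Exponent | Applicable when |
|---|---|
| $\beta_1=((p-2)d+1)/\chi$ | $\chi\le1$ |
| $\beta_2=1+(p-2)d/\chi$ | $\alpha\le pd$ |
| $\beta_3=2+pd-\alpha$ | $pd\le\alpha\le pd+1$ |
| $\beta_4=2+(pd-\alpha)/3$ | $(p-3)d\le\alpha\le pd$ |
| $\beta_5=1+(p-2)d(d+1)/(\alpha+d)$ | $\alpha\le(p-3)d$ |
| $\beta_6=d+2(d-1)(p-3)/(\alpha-p+3)$ | $\alpha>(p-3)d$ |

For example, take $p=4$ and $d=2$. The optimal exponent is $5/(\alpha-4)$ on $(4,5]$, $\alpha/(\alpha-4)$ on $[5,7]$, and $2\alpha/(\alpha-1)$ on $[7,\infty)$. At $\alpha=8$ it is $16/7$, where [1] gives the interval $[2,4]$.

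**Theorem 2.** Let $p=2$, and put
$$\beta(a)=\max\Big\{\frac1\chi,\ 1+\frac{2(d-1)}{\alpha-2},\ 1+(d-1)\frac{a+1}{2a-1}\Big\}.$$

(a) $\beta(\min\{\alpha,\alpha'-d\})$ is an upper exponent, and $\beta(\alpha)$ is attained. In particular, $\beta(\alpha)$ is optimal if $d=1$ or $\alpha'\ge\alpha+d$.

(b) For couplings of fixed finite range, $(d+1)/2$ is an upper exponent. It is attained with nearest-neighbour couplings and two modes per site.

The upper bound in (b) applies to the standard Bose–Hubbard model. It is consistent with [2], whose protocol uses unboundedly strong interactions.

Our upper exponents are strictly below $\beta_{\rm up}$ at every parameter value that [1] left open in this class. For $p=2$, $d\ge2$ and $\alpha'<\alpha+d$, a gap can remain. We do not remove the loss $t^\eta$.

### Method

We bound the error made by cutting the evolution along a shell, a device used in [7,8]. A self-improving recursion over time scales controls this error. As in commutator-based Lieb–Robinson bounds [7,9], we estimate commutators of terms instead of their norms. A density coupling of strength $G$ then costs only $G\tau^3$ over a short time $\tau$. Following an idea of [2], we also use that bosons cannot be maximally concentrated everywhere along a route.

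## 2. A variational formula

Put $q=1$ if $p\ge3$ and $q=1/2$ if $p=2$. For $u\ge0$ define
$$\mu(u)=\max\{d-1+u,\,du\},\qquad g(u)=2\mu(u)+(p-2)\big(d-1+\min\{u,1\}\big)-\alpha u,$$
$$\gamma(u)=\min\Big\{q\mu,\ \max\big\{\min(g/3,g),\ \mu-(\alpha'-d)u\big\}\Big\}.$$

**Proposition 3.** The number $\beta^*=\max\{1+u+\gamma(u):u\ge0,\ \gamma(u)\ge-1\}$ is an upper exponent.

Section 3 proves this. We first evaluate $\beta^*$.

If $u\ge1$ or $d=1$, the hopping entry $\mu-(\alpha'-d)u$ is at most $-\chi u\le\min(g/3,g)$, so it can be dropped. If $u\le1$ and $d\ge2$, it contributes at most $d+(d+2-\alpha')u\le d$.

**The case $p\ge3$.** The value $d$ is already reached at $u=0$ without the hopping entry. So we maximize the piecewise linear function $1+u+\min(\mu,g/3,g)$ on $\{g\ge-1\}$. Its vertices are as follows.

- For $u>1$, the conditions $g=-1$, $g=0$ and $g=3\mu$ give $\beta_1,\beta_2,\beta_5$. The first can be a maximum only if $\chi\le1$.
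- The point $u=1$ gives $\beta_3$, $\beta_4$, or $d+2\le\beta_5$.
- The point $u=0$ gives $d$, which is at most whichever of $\beta_5,\beta_6$ applies.
- For $0<u<1$ and $d\ge2$, the condition $g=3\mu$ gives $\beta_6$, and points with $g\le0$ give at most $2\le d$.
- For $d=1$, the function is linear on $[0,1]$, and an endpoint $g=-1$ there gives at most $1=\beta_6$.

Thus $\beta^*$ is the exponent in Theorem 1.

**The case $p=2$.** The vertices $g=3\mu/2$ and $g=0$ give the last two entries of $\beta(\alpha)$. The vertex $u=0$ is dominated by the first of these. The others give at most $\max\{1,1/\chi\}$. For $d\ge2$, the hopping contribution on $[0,1]$ is largest where $\mu=2(\alpha'-d)u$, and equals the last entry of $\beta(\alpha'-d)$.

This gives the upper bound in Theorem 2(a). Letting $\alpha,\alpha'\to\infty$ gives the upper bound in (b).

## 3. Proof of Proposition 3

### 3.1 Conventions

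Fix $\eta>0$, let $T$ be large, and put $D=T^{\beta^*+\eta}>T$. For $s\ge1$ let
$$N(s)=T^{d-1}\min(s,T),\qquad M(s)=\max(T^{d-1}s,s^d),$$
$$G(s)=M(s)^2N(s)^{p-2}s^{-\alpha},\qquad G_h(s)=M(s)s^{d-\alpha'},$$
$$v=\max_{1\le s\le D}\ s\,\min\Big\{M^q,\ \max\{\min(G^{1/3},G),\,G_h\}\Big\}.$$
For every $u\in[0,\beta^*+\eta]$ we have $1+u+\gamma(u)<\beta^*+\eta$. By compactness, there is $c_0>0$ with
$$Tv\le DT^{-c_0}. \tag{2}$$

Fix a small $\epsilon>0$, and put $t=T^{1-\epsilon}$ and $\zeta=(\log T)^2$. A large integer $K$, independent of $T$, will be chosen later. **Constants $C$ are independent of $K$; constants $C_K$ may depend on it.** Neither depends on $T$, $\Lambda$ or $H$. All statements are for sufficiently large $T$. Operator identities can be read on the finite-dimensional sectors of fixed particle number.

"Diagonal" means a function of the occupation numbers. We modify the hopping matrix, always within its allowed bound. The matrix $J^S$ keeps the entries with both indices in $S$. Put
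$$\Phi(s)=\int_0^sV,\qquad \tilde h_s[J]=e^{i\Phi(s)}h[J(s)]e^{-i\Phi(s)},$$
and let $U_I[J]$ be the propagator of $\tilde h_s[J]$ over an interval $I$.

When we work at a radius $r\in[1,D]$, all times lie in a window of length
$$\tau\le C_KT^{-\epsilon}\min(r,T). \tag{3}$$
All window lengths will be at least a fixed negative power of $T$.

A **motion** is a product of at most $C_K$ factors, each a diagonal unitary or a forward or backward propagator of $h[J]$ plus a real diagonal term. A **$Z$-operator** is a signed sum of at most $C_K$ products, each of at most $C_K$ factors $U_I[J]^{\pm1}$ with $J$ supported in $Z\times Z$.

### 3.2 Density control

Fix $\sigma\in(d,\alpha-d)$ and $0<\theta<\min\{\sigma-d,1/(2p)\}$. Define
$$m_{y,s}=\zeta+\sum_j(1+|j-y|/s)^{-\sigma}n_j .$$
For $Y\subset\mathbb Z^d$ with $1\le|Y|\le T$, define a diagonal operator $\mathcal M_{Y,r}$ by
$$\mathcal M_{Y,r}^\zeta=\sum_{y\in Y}\Bigg[\sum_{\substack{s\in\{T,T/2,\dots\}\\ s\ge r}}\Big(\frac{m_{y,s}}{M(s)}\Big)^\zeta+\sum_{z\in\mathbb Z^d}\Big(\frac{\zeta\,m_{z,T}}{T^d(1+|z-y|/D)^\theta}\Big)^\zeta\Bigg]. \tag{4}$$
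An $\ell^\zeta$ norm of polynomially many terms is at most twice their maximum. When $Y$ and $r$ are understood, write
$$P_\kappa=\mathbf 1(\mathcal M_{Y,r}\le\kappa),\qquad |E|_\kappa=\|EP_\kappa\|.$$

On the range of $P_\kappa$, for $y\in Y$ and $s\ge r$,
$$m_{y,s}\le C\kappa(s/r)^\theta M(s),\qquad \max_{j\in B(y,s)}n_j\le C\kappa(s/r)^\theta N(s). \tag{5}$$
For $s\le T$ this follows from the first sum in (4). For $s\ge T$, cover space by balls of radius $T$ and use the second sum. In that case (5) holds with an extra factor $1/\zeta$.

Put $\bar n_i=\sum_j\langle i-j\rangle^{-\alpha}n_j$. Since $\alpha-\sigma>d$, we have $\sum_{i\in B(y,s)}\bar n_i\le Cm_{y,s}$.

We use Cauchy–Schwarz in the following form. Suppose $Q=\sum b_i^\dagger F_{ij}b_j$, where $F_{ij}$ and $E_{ij}$ are diagonal and $|F_{ij}|\le E_{ij}=E_{ji}$. Then
$$|\langle\phi,Q\psi\rangle|^2\le\langle\phi,\mathcal D\phi\rangle\langle\psi,\mathcal D\psi\rangle,\qquad \mathcal D=\sum_{i,j}b_j^\dagger E_{ij}b_j. \tag{6}$$
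The same holds with $b_i,b_j$ replaced by products of two annihilators. Moving two bosons at most doubles $\mathcal M$, so $|Q|_\kappa\le|\mathcal D|_{2\kappa}$.

The next lemma is a version of the weighted-moment estimates in [1,3].

**Lemma 4.** Every motion $W$ satisfies $W^\dagger\mathcal M^\zeta W\le2\mathcal M^\zeta$.

*Proof.* Let $m=m_{y,s}$ have weights $w_j$. From $w_j/w_i\le(1+|i-j|/s)^\sigma$ we get $|w_i-w_j|\le Cw_i|i-j|^\sigma/s$. Hence $\sum_j|J_{ij}||w_i-w_j|\le Cw_i/s$. Also
$$[b_i^\dagger b_j,m^\zeta]=b_i^\dagger\big((m+w_j)^\zeta-(m+w_i)^\zeta\big)b_j.$$
Since $m\ge\zeta$, the middle factor is at most $e\zeta|w_i-w_j|m^{\zeta-1}$ in modulus. By (6), $\pm i[h[J],m^\zeta]\le(C\zeta/s)m^\zeta$. Apply Grönwall's inequality and (3), then sum the terms of (4). ∎

Thus $\|(1-P_{2^j\kappa})WP_\kappa\|\le2^{1-j\zeta/2}$. This gives two rules. If $\|E\|\le C_K$ and $F$ is a signed sum of at most $C_K$ motions, then
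$$|EF|_\kappa\le|E|_{2\kappa}|F|_\kappa+O(T^{-\infty}). \tag{7}$$
If $W,W'$ are motions, then
$$|W'QW|_\kappa\le|Q|_{2\kappa}+\sum_{j\ge1}2^{1-j\zeta/2}|Q|_{2^{j+1}\kappa}. \tag{8}$$
Rule (8) lets us use Duhamel's formula whenever $|Q|_\kappa$ is polynomially bounded in $\kappa$ and $T$.

### 3.3 Cutting the evolution

For two hopping matrices $J,J'$, put
$$\mathcal E_I(O)=U_I[J]\,O\,U_I[J']^\dagger .$$
Define $\mathcal E_I^S$ in the same way from $J^S,J'^S$. Our basic quantity is
$$e_\kappa(\tau,r)=\sup\big|\mathcal E_I(1)-\mathcal E_I^S(1)\big|_\kappa\le2 .$$
The supremum runs over $x\in\mathbb Z^d$, intervals with $|I|\le\tau$, matrices $J,J'$ that agree outside $B(x,r)\times B(x,r)$, and sets $S\supset B(x,2r)$. The seminorm is that of $\mathcal M_{\{x\},r}$.

In the statements of Lemmas 5–7, $T^\epsilon\le\kappa\le CT^{4\epsilon}$. Put
$$\Theta(\tau,r)=T^{4p\epsilon}\Big[\min(\tau,\tau^3)\sup_{s\ge r}G(s)+\tau G_h(r)\Big].$$
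This quantity absorbs all $O(T^{-\infty})$ errors.

**Lemma 5 (cut).** Let $Y\subset Z[r]$ satisfy $Z[r]\setminus Z\subset Y[r/2]$ and $Z\subset Y[C_Kr]$. Let $J,J'$ agree outside $Z\times Z$, let $S\supset Z[3r]$, and let $O$ be a $Z$-operator. In the seminorms of $\mathcal M_{Y,r}$,
$$|\mathcal E_I(O)-\mathcal E^S_I(O)|_\kappa\le2|Y|\,e_{C\kappa}(|I|,r)\,|O|_{C\kappa}+C_K|Y|\,\Theta(\tau,r).$$

*Proof.* Write $\approx$ for equality up to $C_K|Y|\Theta$.

*Step 1: long hops.* Delete from $J,J'$ all pairs longer than $r/2$ with an endpoint in $Z[r]$. Summed over these pairs,
$$\sum|J_{ij}|(n_i+n_j)\le C_Kr^{d-\alpha'}\sum_{y\in Y}m_{y,r}.$$
By (5), (6) and (8), the deletion causes only an allowed error.

*Step 2: decoupling.* Let $J^{\rm out}$ be the common restriction of $J,J'$ to the complement of $Z[r]$. We claim
$$U_I[J^Z+J^{\rm out}]\,O\,U_I[J'^Z+J^{\rm out}]^\dagger\approx\mathcal E_I^Z(O). \tag{9}$$
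Put
$$\omega_{ik}=(1+n_i+n_k)^{p-2}\langle i-k\rangle^{-\alpha},\qquad \mathcal W=\sum_{i\in Z,\ k\notin Z[r]}\omega_{ik}\bar n_i\bar n_k.$$
Split the sum into ranges $|i-k|\asymp s$, for $s=r,2r,4r,\dots$. By (5) and $M(r)/M(s)\le r/s$, for every $\kappa\ge1$,
$$|\mathcal W|_\kappa\le C_K|Y|\kappa^p\sum_s\frac{M(r)}{M(s)}\Big(\frac sr\Big)^{p\theta}G(s)\le C_K|Y|\kappa^p\sup_{s\ge r}G(s). \tag{10}$$

Let $J^{\rm in}$ be any hopping matrix supported in $Z\times Z$. Put $\Psi=\Phi(s)-\Phi(s')$, and let $\nabla_i$ be the forward difference in $n_i$. Then
$$e^{i\Psi}b_i^\dagger b_je^{-i\Psi}=b_i^\dagger e^{i(\nabla_i-\nabla_j)\Psi}b_j.$$
For $i,j\in Z$ and $k,l\notin Z[r]$, the commutator of this operator with $b_k^\dagger b_l$ is $b_i^\dagger b_k^\dagger Fb_lb_j$. Here $F$ is diagonal and
$$|F|\le|(\nabla_k-\nabla_l)(\nabla_i-\nabla_j)\Psi|\le C\tau(\omega_{ik}+\omega_{il}+\omega_{jk}+\omega_{jl}).$$
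The two-particle form of (6) gives
$$\big|[\tilde h_s[J^{\rm in}],\tilde h_{s'}[J^{\rm out}]]\big|_\kappa\le C\tau|\mathcal W|_{2\kappa}. \tag{11}$$

To obtain (9), factor each propagator into its inner and outer parts, and commute the outer part through $O$. Each operation produces a double time integral of a commutator (11) between motions. The total error is at most $C_K|Y|\kappa^p\tau^3\sup_{s\ge r}G(s)$.

There is a second estimate. After conjugating by one diagonal unitary, we may assume that $\Phi$ vanishes at a point of the window. Delete the monomials of $V$ that couple $Z$ to the complement of $Z[r]$. Their sum is at most $C\mathcal W$ in modulus, so the deletion costs $C_K|Y|\kappa^p\tau\sup_{s\ge r}G(s)$. Afterwards $F=0$, and (9) is exact. The smaller of the two estimates proves the claim.

*Step 3: restoring the shell.* Let $\Xi=U_I[J]U_I[J^Z+J^{\rm out}]^\dagger$. Define $\Xi'$ from $J'$, and define $\Xi_S,\Xi'_S$ from the restrictions to $S$. By (9),
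$$\mathcal E_I(O)\approx\Xi\,\mathcal E_I^Z(O)\,\Xi'^\dagger,\qquad \mathcal E^S_I(O)\approx\Xi_S\,\mathcal E_I^Z(O)\,\Xi_S'^\dagger .$$
Every pair in $J-J^Z-J^{\rm out}$ has an endpoint in $Z[r]\setminus Z$. It therefore lies in a ball $B(y,r)$ with $y\in Y$.

Restore these pairs one ball at a time. This writes $\Xi$ and $\Xi_S$ as products of $|Y|$ factors. Corresponding factors differ by a quantity in the definition of $e$, because $S\supset B(y,2r)$. Each partial product collapses to two propagators. Hence (7) gives
$$|\Xi-\Xi_S|_\kappa\le|Y|e_{2\kappa}(|I|,r)+O(T^{-\infty}).$$
The same holds for the primed operators. Finally use $\Xi'^\dagger-\Xi_S'^\dagger=-\Xi'^\dagger(\Xi'-\Xi'_S)\Xi_S'^\dagger$ and (7). ∎

### 3.4 Two recursions

**Lemma 6.** Whenever the radii involved lie in $[1,D]$,
$$e_\kappa(\tau,r)\le C_K\big[e_{C\kappa}(\tau/K,\,r/(6K))+\Theta(\tau,r/(6K))\big], \tag{12}$$
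$$e_\kappa(\tau,r)\le CK\big[e_{C\kappa}(\tau/K,\,r/9)+e_{C\kappa}(\tau,r/9)^2\big]+C_K\Theta(\tau,r/9). \tag{13}$$

*Proof.* Fix $x,I,J,J',S$ as in the definition of $e$. Split $I$ into $K$ equal intervals. Write $\mathcal E_l$, $\mathcal E_{\le l}$ and $\mathcal E_{>l}$ for the maps of the $l$-th interval, the first $l$ intervals, and the remaining ones. For any operators $O_l$ with $O_0=1$,
$$\mathcal E_I(1)=O_K+\sum_{l=1}^K\mathcal E_{>l}\big(\mathcal E_l(O_{l-1})-O_l\big). \tag{14}$$
The same identity holds for $\mathcal E^S$.

*Proof of (12).* Put $r'=r/(6K)$ and $Z_j=B(x,r+3jr')$ for $0\le j\le2K$. For $j<2K$, choose an $r'/2$-net $Y_j$ of $Z_j[r']\setminus Z_j$ with $|Y_j|\le C_K$.

We claim that every occupation configuration with $\mathcal M_{\{x\},r}\le\kappa$ satisfies
$$\mathcal M_{Y_j,r'}\le C\kappa\quad\text{for at least $K$ indices $j$}. \tag{15}$$
Moving the centre from $x$ to $y\in B(x,2r)$ multiplies the second sum in (4) by at most $3^\zeta$. This settles the case $r'>T$.

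Otherwise $r\le6KT$, and (5) gives $m_{x,r}\le C\kappa T^{d-1}r$. When $r>T$, the extra factor $1/\zeta$ keeps this constant independent of $K$. Consider now the scales $s$ in the first sum of (4). For $s\ge r$ we have $m_{y,s}\le Cm_{x,s}\le C\kappa M(s)$. For $s\le r$, bosons outside $B(x,4r)$ contribute at most $C(s/r)^\sigma m_{x,r}\le C\kappa M(s)$ to $m_{y,s}$. The constant term $\zeta$ is at most $\kappa M(s)$.

For the remaining bosons, let $f$ be the Hardy–Littlewood maximal function of the measure $\sum_{i\in B(x,4r)}n_i\delta_{|i-x|}$ on $\mathbb R$. Since $\sigma>1$, their contribution to $m_{y,s}$ is at most $Csf(u)$ whenever
$$y\in Y_j,\qquad s\ge r',\qquad u\in(r+3jr',\,r+(3j+1)r'].$$
By the weak $(1,1)$ inequality, the set $\{f>C_1\kappa T^{d-1}\}$ has length at most $Cr/C_1$. For large $C_1$ this is less than $Kr'=r/6$. So at least $K$ of these $2K$ intervals contain a point where $f\le C_1\kappa T^{d-1}$. This proves (15).

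Split $P_\kappa$ into at most $4^K$ diagonal projections, according to the first $K$ indices $j_1<\dots<j_K$ in (15). For each projection, set $O_l=\mathcal E_l^{Z_{j_l+1}}(O_{l-1})$. Apply Lemma 5 at radius $r'$, with $Z=Z_{j_l}$ and $Y=Y_{j_l}$, to the $l$-th term of (14). Do the same for $\mathcal E^S$. The operators $O_l$ are the same in both cases, since $Z_{2K}\subset S$. Summing over $l$ and over the projections proves (12).

*Proof of (13).* Put $S_a=B(x,r+ar/3)$. We use Lemma 5 at radius $r/9$ with $Z=S_0,S_1,S_2$. The nets now have at most $C$ points, and $\mathcal M_{Y,r/9}$ is comparable to $\mathcal M_{\{x\},r}$ within a factor $C$.

Write $e'=e_{C\kappa}(\tau/K,r/9)$ and $e''=e_{C\kappa}(\tau,r/9)$, and suppress errors $C_K\Theta(\tau,r/9)$. Set
$$O_l=\mathcal E^{S_1}_{\le l}(1),\qquad E_l=\mathcal E_l^{S_2}(O_{l-1})-O_l.$$
By Lemma 5 with $Z=S_1$, both $\mathcal E_l(O_{l-1})$ and $\mathcal E^S_l(O_{l-1})$ are within $Ce'$ of $\mathcal E^{S_2}_l(O_{l-1})$. So (14) shows that $\mathcal E_I(1)-\mathcal E^S_I(1)$ is within $CKe'$ of
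$$\sum_l(\mathcal E_{>l}-\mathcal E^S_{>l})(E_l).$$
Each $E_l$ is an $S_2$-operator. By Lemma 5, the $l$-th term is at most $Ce''|E_l|_{C\kappa}$. Finally,
$$E_l=\mathcal E_l^{S_2}\big(O_{l-1}-\mathcal E^{S_2}_{\le l-1}(1)\big)+\big(\mathcal E^{S_2}_{\le l}(1)-O_l\big).$$
Lemma 5 with $Z=S_0$, applied to $J^{S_2}$ and $J'^{S_2}$, gives $|E_l|_{C\kappa}\le Ce''$. ∎

### 3.5 Starting estimates

Define $L_0$ by $L_0M(L_0)^q=v$, so that $1\le L_0<D$. For $L_0\le s\le D$, the definition of $v$ gives $\min(G^{1/3},G)\le v/s$ and $G_h\le v/s$. Also, $G$ decreases beyond $T$. Therefore
$$\Theta(\tau,r)\le2T^{4p\epsilon}\,v\tau/r\qquad\text{if }\max(L_0,v\tau)\le r\le D. \tag{16}$$

**Lemma 7.**

(a) There is $A_0$, independent of $K$, such that $e_\kappa(\tau,r)\le T^{A_0}\tau^2$ for $\tau\le1$.

(b) If $L_0\le r\le54KL_0$ and $\tau\le T^{-5p\epsilon}r/v$, then $e_\kappa(\tau,r)\le C_KT^{4p\epsilon}v\tau/r$.

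*Proof of (a).* Let $a=J-J'$. As a function of the endpoint of $I$, the operator $\Xi=\mathcal E_I(1)$ solves $i\dot\Xi=[\tilde h[J'],\Xi]+\tilde h[a]\Xi$. The trial solution $1-i\int\tilde h[a]$ has a defect that is a time integral of
$$[\tilde h_s[J'],\tilde h_{s'}[a]]+\tilde h_s[a]\tilde h_{s'}[a].$$
This is polynomially bounded in $\kappa$ and $T$. Indeed, use (10) and (11) for the pairs of $J'$ outside $B(x,2r)$, and (5) and (6) for the rest. By (8), $\Xi$ is within $T^C\tau^2$ of the trial solution. The trial solution is the same for $\mathcal E^S$.

*Proof of (b) for $p\ge3$.* Both $\mathcal E_I(1)$ and $\mathcal E_I^S(1)$ are within $C\kappa\tau M(r)$ of $1$, and $rM(r)\le C_Kv$.

*Proof of (b) for $p=2$.* We close a system of inequalities for commutators, in the spirit of [9,10]. By the triangle inequality it suffices to take $S=B(x,2r)$. Fix a large integer $m$, on which constants may depend, and put $\ell=r/(3m)$. As in Step 1 of Lemma 5, deleting the pairs longer than $\ell$ that touch $S$ costs $C\Theta(\tau,r)$.

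Put $H_0=h[J'^S]+V$, $Q_1=h[J-J']$ and $Q_2=h[J-J^S]$. In the interaction picture of $H_0$, we must compare the propagator of $Q_1+Q_2$ with the product of the two separate propagators. Their difference is a double time integral of commutators between motions.

Take the time of $Q_2$ as the origin, and write $\partial F=[F,Q_2]$. It suffices to bound $\partial Q_1(s)$ for $|s|\le\tau$, where operators now evolve under $H_0$.

Let $\bar M=C\kappa M(r)$. Let $\Pi$ project onto the configurations with
$$n_{B(x,R)}\le\bar M(R/r)^{d+\theta}\quad\text{for all }R\ge2r.$$
These numbers are conserved by $H_0$ and $Q_1$, and $Q_2$ changes them by at most one. Thus $|\partial Q_1(s)|_\kappa\le\|\Pi\,\partial Q_1(s)\Pi\|$ if $C$ is large.

For the tail in (8), we need the crude bound $\|\Pi\,\partial Q_1(s)\Pi\|\le C\bar M^3$, valid for every $\kappa\ge1$. To see it, note that $Q_1(s)$ evolves only under the terms of $H_0$ that touch $S$. The part of $Q_2$ touching $S$ has size $C\bar M$, as does $Q_1$. The rest of $Q_2$ has a commutator of size $C\bar M^2$ with those terms.

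For the main estimate, $r^2M(r)\le C_Kv^2$ gives $\tau^2\bar M\le T^{-2\epsilon}$. Let $\Pi'\le\Pi$ be obtained by lowering each bound in $\Pi$ by one, so that $b_i\Pi=\Pi'b_i$ for $i\in S$. For $Z\subset S$ define
$$\mathsf b(Z)=\sup_s\Big\|\sum_{i\in Z}|\Pi'\,\partial b_i(s)\Pi|^2\Big\|^{1/2},\qquad \mathsf n(Z)=\sup_{s,\ |c_k|\le1}\Big\|\sum_{k\in Z}c_k\Pi\,\partial n_k(s)\Pi\Big\|.$$

For $i\in S$, the Heisenberg equation is $i\dot b_i=\sum_{j\in S}J'_{ij}b_j+g_ib_i$. Here $g_i=\sum_ku_{ik}n_k+\text{const}$ is self-adjoint, and $|u_{ik}|\le C\langle i-k\rangle^{-\alpha}$. Hence
$$i\,\partial\dot b_i=g_i\,\partial b_i+\sum_{j\in S}J'_{ij}\,\partial b_j+(\partial g_i)b_i .$$
The first term generates left multiplication by unitaries, so it does not increase $\mathsf b$.

The operators $n_k$ with $k\notin S$ are constant in time. By (6), they contribute at most $C\bar M$ to $\|\Pi\,\partial g_i\Pi\|$, and at most $C\bar Mr^{-\alpha}$ if $B(i,\ell)\subset S$. For $\mathsf n$, use that $\dot n_k$ is a sum of hopping terms and that $\partial(b_k^\dagger b_l)=b_k^\dagger\partial b_l-(\partial b_k)^\dagger b_l$.

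Integration and Cauchy–Schwarz give
$$\mathsf b(S)\le C\bar M^{1/2}+C\tau\mathsf b(S)+C\tau\bar M^{1/2}(\mathsf n(S)+\bar M),\qquad \mathsf n(S)\le C\bar M+C\tau\bar M^{1/2}\mathsf b(S).$$
Thus $\mathsf b(S),\mathsf n(S)\le C\bar M$. If $Z[3\ell]\subset S$, the initial values vanish, and the same equations give
$$\mathsf b(Z)\le C\tau\mathsf b(Z[\ell])+C\tau\bar M^{1/2}\big(\mathsf n(Z[\ell])+\bar Mr^{-\alpha}\big),\qquad \mathsf n(Z[\ell])\le C\tau\bar M^{1/2}\mathsf b(Z[2\ell]).$$
Therefore $\mathsf b(Z)\le CT^{-\epsilon}\mathsf b(Z[2\ell])+C\tau\bar M^{3/2}r^{-\alpha}$. Iterating $m$ times from $Z=B(x,r)$ yields
$$\|\Pi\,\partial Q_1(s)\Pi\|\le C\bar M^{1/2}\mathsf b(B(x,r))\le C\kappa^2\tau G(r)+C\bar M^{3/2}T^{-m\epsilon}.$$
For large $m$, the double time integral is at most $C\Theta(\tau,r)$. Now use (16). ∎

### 3.6 Induction over time scales

Define $A_1$ by $T^{A_1}=T^{A_0+1}D$. Take $\tau_j=K^j\tau_0$ for $0\le j\le n$, with $\tau_n=t$ and $T^{-A_1}/K\le\tau_0\le T^{-A_1}$.

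Let $C_0\ge54$ be large compared with the constants $C$ of Lemma 6. Since $n\le1+(A_1+1)\log T/\log K$, we can fix $K$ so large that $C_0^n\le T^\epsilon$. Put
$$v_j=C_0^jT^{5p\epsilon}v,\qquad \kappa_j=C_0^{-j}T^{4\epsilon}.$$
We claim that, for a small $\delta=\delta(K)>0$,
$$e_{\kappa_j}(\tau_j,r)\le\delta\,v_j\tau_j/r\qquad\text{whenever }\max(L_0,v_j\tau_j)\le r\le D. \tag{17}$$
Condition (3) holds throughout this range.

Lemma 7 proves (17) if $j=0$ or $r\le54KL_0$. Otherwise put $z=v_{j-1}\tau_j/r\le1/54$. The induction hypothesis gives
$$e_{\kappa_{j-1}}(\tau_{j-1},r/(54K))\le54\delta z,\qquad e_{\kappa_{j-1}}(\tau_{j-1},r/9)\le9\delta z/K.$$
By (16), all the terms $\Theta$ involved are at most $C_KT^{-p\epsilon}z$. Thus (12) gives $e_{C\kappa_j}(\tau_j,r/9)\le C_K\delta z$. Then (13) gives
$$e_{\kappa_j}(\tau_j,r)\le9C\delta z+C_K\delta^2z^2+C_KT^{-p\epsilon}z\le C_0\delta z,$$
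provided $\delta$ is small and $T$ is large. This proves (17).

Take $\epsilon<c_0/(5p+2)$. By (2), (16) and (17),
$$e_{T^{3\epsilon}}(t,D)+\Theta(t,D)\le CT^{-\epsilon}. \tag{18}$$

### 3.7 Local approximation

Let $\|A\|=1$. We may assume $|X|\le T^\epsilon$, since otherwise (1) is trivial with $\nu=\epsilon$. After replacing $H(s)$ by $-H(t-s)$, the operator to be approximated is $e^{-i\Phi(t)}\mathcal E_{[0,t]}(A)e^{i\Phi(t)}$, with $J'=J$.

Apply the proof of Lemma 5 with $O=A$, $Z=X$, $r=D$, $S=X[3D]$, and a net $Y\supset X$ of size at most $C|X|$. Two points need checking.

- Since $t\ge1$, only the second estimate in Step 2 is needed. After the deletion made there, the outer propagator commutes with $A$.
- The operator $A$ increases each $m_{z,T}$ by at most $n_X+q_0$. It therefore maps the range of $P_\kappa$ into that of $P_{C|X|\kappa}$. Rules (7) and (8) remain usable with this enlargement of $\kappa$.

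By (18),
$$|\mathcal E_{[0,t]}(A)-\mathcal E^S_{[0,t]}(A)|_{T^\epsilon}\le C_K|X|T^{-\epsilon}.$$
Next delete the density couplings between $S$ and the complement of $S[D]$. By (10), this costs another $C_K|X|T^{-\epsilon}$.

The remaining terms that do not touch $S$ are diagonal, and they commute with $A$ and with all other terms. The resulting evolved operator $\tilde A$ is therefore supported in $X[4D]$ and has norm one. The same estimate holds for the adjoints.

Finally, Minkowski's inequality gives $\operatorname{Tr}\rho\,m_{z,T}^\xi\le C_{\xi,\lambda}T^{d\xi}$. The first sum in (4) is empty for $r=D$, and the $\ell^\zeta$ norm is at most the $\ell^\xi$ norm. So for $\theta\xi>d$,
$$\operatorname{Tr}\rho\,\mathcal M_{Y,D}^\xi\le C_{\xi,\lambda}|X|D^d\zeta^\xi.$$
For large fixed $\xi$, Markov's inequality gives $\operatorname{Tr}\rho(1-P_{T^\epsilon})\le T^{-2}$. With $E=A(t)-\tilde A$,
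$$\|\rho E\|_1\le\|E^\dagger\rho^{1/2}\|_2\le|E^\dagger|_{T^\epsilon}+2T^{-1}\le C_K|X|T^{-\epsilon}.$$
For small $\epsilon$ and large $t$ we have $4D\le t^{\beta^*+2\eta}$. Bounded $t$ is covered by enlarging the constant in (1). This proves Proposition 3. ∎

## 4. Matching protocols

The exponents $\beta_1,\beta_2,\beta_3,d$ for $p\ge3$, and $\max\{1,1/\chi\}$ for $p=2$, are attained in [1]. We construct the others, using only nearest-neighbour hopping.

Put $w=t^\epsilon$, with $\epsilon$ arbitrarily small. Pulses can be given continuous envelopes at a constant cost in time.

### 4.1 Tools

**Preparation.** Consider a box with sides at most $ct$, for a small $c>0$. Sweep nearest-neighbour beam splitters along each coordinate in turn. In time $t/2$, this maps the uniform one-particle orbital of the box to a single mode, which we call a packet.

We can thus place packets of $N\asymp t^{d-1}L$ bosons at spacing $L\le t$ along a line. We can also place packets of $N\asymp t^d$ bosons on a grid of spacing $t$. The two modes of a site use the two layers of one box. When $L\ll t$, a bounded number of packets can be made adjacent by swaps.

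Prescribe any state of the packets in which each has at most $CN$ bosons or is coherent with mean at most $CN$. Running the sweeps backwards gives the initial state. Its single-mode occupations are mixtures of binomial or Poisson variables with bounded mean, so the required moment bounds hold.

Packets are grouped into *nodes*, which start in a product state. The two inputs differ only in the first node.

**Relay.** Suppose each node carries a qubit, and the sender has a definite value of $\sigma_z$. Prepare the receiver on the equator of its Bloch sphere. A diagonal coupling with $\sigma_z\sigma_z'$ coefficient $\Omega$ makes the two possible receiver states orthogonal in time $O(1/\Omega)$.

Choose the receiver's initial phase so that these states are the eigenstates of $\sigma_y$. A $\pi/2$ rotation about the $x$-axis then copies the bit to its $\sigma_z$ basis.

**Selecting transitions.** We adapt the sign-flip method of [1]. For a spin of size $n/2$ with $n$ odd, and for $m\in\{0,1\}$, put
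$$R_m=e^{i\pi(S_z-m)^2/2},\qquad X_m=S_x+R_mS_xR_m^\dagger.$$
Conjugation by $R_m$ multiplies the matrix element between levels $m'\pm\frac12$ by $(-1)^{m'-m}$. So $X_m$ is a direct sum of two-level couplings between $m'\pm\frac12$, for $m'\equiv m\pmod2$. Their amplitudes are $\sqrt{(n+1)^2/4-m'^2}$.

We implement such sums by Suzuki's product formulas [11]. Suppose there are boundedly many Hermitian $A_i$, with $|u|\sum\|A_i\|\le C$. For each fixed order $k$, a product of $O_k(w)$ factors $e^{-iu'A_i}$, with $|u'|\le|u|/w$, approximates $e^{-iu\sum A_i}$ within $O_k(w^{-k})$. Our protocols use polynomially many gates, so a large fixed order makes the total error $o(1)$.

### 4.2 The exponents $\beta_4$ and $\beta_6$

A node consists of the two modes of a site, holding an odd total number $N\asymp t^{d-1}L$ of bosons. It is a spin with $S_z=(n_0-n_1)/2$ and $S_x=(b_0^\dagger b_1+b_1^\dagger b_0)/2$. Since
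$$n_0^2-n_1^2=2NS_z,\qquad n_0^3+n_1^3=N^3/4+3NS_z^2,$$
each $R_m$ takes time $O(1/N)$, up to a global phase. A rotation between levels $m'\pm\frac12$ with $|m'|\le N/4$ therefore takes time $O(w/N)$.

The transitions at $m'$ and $-m'$ have equal amplitudes and are driven together. Hence, for $1\le k\le N/4$, we can move a qubit coherently between the levels $\pm\frac12$ and $\pm(k-\frac12)$ in time $O(kw/N)$.

Store the qubit in the levels $\pm(k-\frac12)$, and rotate it in the levels $\pm\frac12$. The coupling $L^{-\alpha}n_0^{p/2}n_0'^{\,p/2}$ between neighbouring nodes has
$$\Omega\asymp k^2G/N^2,\qquad G=N^pL^{-\alpha}.$$
If $1\lesssim G\lesssim N^3$, choose $k\asymp NG^{-1/3}$. Each relay step then takes time $O(wG^{-1/3})$, and the bit travels a distance $\gtrsim tLG^{1/3}/w$. The readout is the sign of $S_z$.

Taking $L=t$ gives $\beta_4$. For $d\ge2$, taking $L=t^{(d-1)(p-3)/(\alpha-p+3)}$ makes $G\asymp N^3$ and gives $\beta_6$. For $d=1$, $\beta_6=d$ is already attained.

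### 4.3 The exponent $\beta_5$

Take $L=t^{(p-2)d/(\alpha+d)}\ge t$. A node is a cube of side $L$ containing an odd number $n\asymp(L/t)^d$ of the spins above, each with odd $N\asymp t^d$. Then
$$\Omega:=N^{p-2}L^{-\alpha}\asymp L^d\asymp nN.$$
Let $\mathcal Q$ be the subspace where every spin has $S_z=\pm\frac12$. Let $\Sigma$ be the total spin of these $n$ qubits. The logical states are the two symmetric (Dicke) states with $\Sigma_z=\pm\frac12$.

The values of $n_0^p+n_1^p$ at $|S_z|=\frac12$ and $|S_z|=\frac32$ differ by $\asymp N^{p-2}$. So in time $O(1/\Omega)$ we can apply a diagonal unitary $R$ that gives these levels opposite signs in every spin. The operator
$$X=\sum_i\big(S_x^{(i)}+RS_x^{(i)}R^\dagger\big)$$
preserves $\mathcal Q$ and equals $(N+1)\Sigma_x$ there.

On $\mathcal Q$, the operator $F_i=n_{i0}^{p/2}-n_{i1}^{p/2}$ equals $c_N\sigma_z^{(i)}$, with $c_N\asymp N^{p/2-1}$. The allowed interaction $cL^{-\alpha}\sum_{i<j}F_iF_j$ therefore produces, in time $O(1/\Omega)$, a unitary $R'$ equal to $e^{i\pi\Sigma_z^2/2}$ on $\mathcal Q$, up to a phase.

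It follows that $X+R'XR'^\dagger$ preserves the logical space and rotates it about the $x$-axis at rate $\asymp nN$. This operator is a sum of four conjugates of $\sum_iS_x^{(i)}$, each of norm $nN/2$. So a logical rotation takes time $O(w/\Omega)$.

The interaction $cL^{-\alpha}\sum_{i,j}F_iF_j'$ between adjacent nodes has logical coupling $\asymp\Omega$. The relay thus covers a distance $\gtrsim tL\Omega/w\asymp t^{\beta_5-\epsilon}$. For a single-site readout, let the last node have $n=1$.

This completes the proof of Theorem 1. ∎

### 4.4 Quadratic interactions

For $d=1$ nothing remains to be proved, so let $d\ge2$.

**The exponent $1+2(d-1)/(\alpha-2)$.** Take $L=t^{2(d-1)/(\alpha-2)}\le t$, so that $N^2\asymp L^\alpha$. Use the code $|N,0\rangle,|0,N\rangle$. The coupling $L^{-\alpha}n_0n_0'$ has $\Omega\asymp1$.

As in [1], conjugate
$$e^{-i\pi n_0^2/2}=\tfrac{1-i}2+\tfrac{1+i}2(-1)^{n_0}$$
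by a balanced beam splitter. This turns the parity into the mode swap, and gives a $\pi/2$ rotation in time $O(1)$. The relay covers a distance $\gtrsim tL$.

**The exponent $1+(d-1)(\alpha+1)/(2\alpha-1)$.** We use a cascade of amplifiers. Choose $L$ with $L^\alpha\asymp\sqrt N/w^2$, where $N\asymp t^{d-1}L$. Put
$$\tau=w/\sqrt N,\qquad k=\tfrac12N\sin2\tau\asymp w\sqrt N .$$

A *stage* has two sensor modes $c_1,c_2$ at one site, in coherent states. It also has a meter mode $a$ at the next site, in a state proportional to $\sum_nf((n-N)/w^2)|n\rangle$. Here $f\in C_c^\infty(\mathbb R)$ is fixed and nonzero.

The input of a stage is the occupation $N+kx$ of the preceding meter. That occupation never changes again, so we may condition on it.

First couple the preceding meter's occupation to $c_1^\dagger c_1$ for time $\tau$. This rotates $c_1$ by a known angle, which we compensate in the initial state, plus $\varphi=\Gamma x$. The gain $\Gamma$ can be any number in $[0,cw^2\ell^{-\alpha}]$, where $\ell$ is the length of the link.

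Choose the sensor amplitudes so that they are now $-i\sqrt{N/2}\,e^{i\varphi}$ and $-i\sqrt{N/2}$. The mode $b=(c_1-c_2)/\sqrt2$ is then coherent, with amplitude $z=-\frac i2\sqrt N(e^{i\varphi}-1)$.

Next apply the beam splitter $a\mapsto a\cos\tau+b\sin\tau$, in time $O(\tau)$. Let $n$ and $n'$ be the old and new meter occupations. Then
$$E:=n'-N-k\sin\varphi=(n-N)-\sin^2\!\tau\,(n-b^\dagger b)+\tfrac12\sin2\tau\,\big[(a^\dagger-\sqrt N)z+a^\dagger(b-z)+\text{h.c.}\big].$$

Consider vectors formed from a smooth compactly supported profile in $(n-N)/w^2$ and a displaced Fock state of bounded level. The following operators map such vectors to finite sums of vectors of the same form, with bounded profile derivatives, times the stated factors:

- $n-N$ gives $O(w^2)$;
- $b-z$ and its adjoint give $O(1)$;
- $a-\sqrt N$ and its adjoint give $O(\sqrt N/w^2)$.

The last statement follows from a finite difference of the profile and $w^4\le N$. Expanding powers of $E$ on the state $\psi$ before the beam splitter gives
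$$\|E^j\psi\|\le C_j\big(w^2+k|\varphi|/w^2\big)^j\quad\text{for every fixed }j.$$
By Markov's inequality, outside probability $O(t^{-\infty})$, the output $x'=(n'-N)/k$ satisfies
$$|x'-\sin\varphi|\le w^3/k+|\varphi|/w .$$
For $|\varphi|\gtrsim w^4/\sqrt N$, this error is $O(|\varphi|/w)$.

A node starts with a stage whose link has length $\asymp L$ and gain $\Gamma_0\asymp w^4/\sqrt N$. It continues with $m=O(1/\epsilon)$ adjacent stages of a common gain $\Gamma\in[\sqrt w,w]$, chosen so that $\Gamma_0\Gamma^m=\pi/2$.

Before the last stage, $|\varphi|=o(1)$. Hence a node maps $x$ to $\sin(\pi x/2)+o(1)$. This preserves each of the intervals $\pm[0.9,1.1]$.

Start from a Fock state with $x\approx\pm1$, and read the sign of $n-N$ at the last meter. By a union bound, the bit arrives with probability $1-o(1)$. Each node takes time $O(\tau)$, so the distance covered is
$$\gtrsim tL/\tau=t^{\,1+(d-1)\frac{\alpha+1}{2\alpha-1}-O(\epsilon)}.$$

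**Nearest-neighbour couplings.** Use $N\asymp t^{d-1}$ and only adjacent stages of gain $\pi/2$. The distance covered is $\gtrsim t/\tau\asymp t^{(d+1)/2-\epsilon}$.

This completes the proof of Theorem 2. ∎
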